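# Bail-out dividends with fixed costs for arbitrary Lévy and Markov additive processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Junca, Moreno-Franco and Pérez solved the bail-out dividend problem with a fixed transaction cost for spectrally negative Lévy processes. They also proved strong duality when capital injections are constrained. We solve the problem for every integrable Markov additive process with finitely many regimes, allowing jumps in both directions and assuming no smoothness. A two-threshold policy is optimal, and its trigger levels are the unique solution of an explicit system of equations. The constrained problem is solved by tossing one coin between two such policies. Without the coin, strong duality still holds for non-monotone Lévy processes with a Gaussian part or infinite activity. It fails for every compound Poisson process with negative drift.

## 1. The problem and the results

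### 1.1 The problem

Let $S$ be a finite set. Let $(X,J)$ be a Markov additive process on $\mathbb R\times S$ relative to a filtration $(\mathcal F_t)$ satisfying the usual conditions. Thus $(X,J)$ is adapted and càdlàg, it starts from $(0,i)$ under $\mathbb P_i$, and given $\mathcal F_s$ the process $(X_{s+t}-X_s,J_{s+t})_{t\ge0}$ has law $\mathbb P_{J_s}$. It is Feller, hence strong Markov and quasi-left-continuous. If $|S|=1$, then $X$ is an arbitrary Lévy process.

Put $X_t^*=\sup_{s\le t}|X_s|$. Our only standing assumption on the process is
$$\mathbb E_iX_1^*<\infty\qquad(i\in S).\tag{A}$$
For a Lévy process this is equivalent to $\mathbb E|X_1|<\infty$ [12, Theorem 25.18].

Fix a transaction cost $\delta>0$ and discount rates $q:S\to(0,\infty)$, and set $\beta_t=\exp(-\int_0^tq(J_s)\,ds)$.

A *strategy* from $(x,i)$, $x\ge0$, is a pair $\pi=(D,R)$ of adapted nondecreasing càdlàg processes with $D_{0-}=R_{0-}=0$. They represent dividends and injections. We require that $D$ is a step process, with $N_t<\infty$ jumps in $[0,t]$, and that
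$$U:=x+X-D+R\ge0,\qquad \mathcal R(\pi):=\mathbb E_i\int_{[0,\infty)}\beta\,dR<\infty.$$
For $\Lambda\ge1$ define
$$\mathcal D(\pi)=\mathbb E_i\int_{[0,\infty)}\beta\,d(D-\delta N),\qquad v_\Lambda^\pi=\mathcal D(\pi)-\Lambda\mathcal R(\pi),\qquad V_\Lambda(x,i)=\sup_\pi v_\Lambda^\pi .$$
For fixed $(x,i)$, the constrained problem and its dual are
$$P(K)=\sup\{\mathcal D(\pi):\mathcal R(\pi)\le K\},\qquad P^*(K)=\inf_{\Lambda\ge1}\{V_\Lambda(x,i)+\Lambda K\}.$$
Clearly $P\le P^*$.

Let $0\le a(j)<c(j)<\infty$ for $j\in S$. The *$(a,c)$ band* injects the least capital that keeps $U\ge0$. Whenever the surplus is at least the *trigger* $c(J_t)$, it pays down to the *target* $a(J_t)$. A *weak band* does the same, except that it may either pay or wait when the surplus equals the trigger exactly.

### 1.2 Previous results

**With a fixed cost.** Junca, Moreno-Franco and Pérez [4] treat spectrally negative Lévy processes that have unbounded variation or an absolutely continuous Lévy measure. They prove that a band is optimal and that $P=P^*$. Wang, Wang, Chen and Wu [15] also solve the unconstrained spectrally negative problem, and Moreno-Franco and Pérez [8] solve its periodic version. Spectrally one-sided problems without injections are treated in [2, 6]. These proofs use scale functions, which require one-sided jumps.

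**Without a fixed cost.** The optimality of a double barrier [1] was extended to two-sided Lévy processes by Noba [9] and to regime switching by Mata López, Noba, Pérez and Yamazaki [7]. Noba [10] treats general modulating processes. In these problems the value function is concave, which is no longer true when $\delta>0$.

I know of no previous solution of either problem for $\delta>0$ and general two-sided jumps, even with one regime.

### 1.3 New results

For $c\in(0,\infty)^S$ and $x\ge0$ let
$$\rho_x=\inf\{t\ge0:x+X_t<0\},\qquad \eta_x^c=\inf\{t\ge0:x+X_t\ge c(J_t)\},$$
and define
$$h_c(x,i)=\Lambda\,\mathbb E_i[\beta_{\rho_x};\rho_x<\eta_x^c]+\mathbb E_i[\beta_{\eta_x^c};\eta_x^c<\rho_x],$$
$$\Gamma_i(c)=\max_{0\le z\le c(i)}\int_z^{c(i)}\bigl(1-h_c(y,i)\bigr)\,dy.\tag{1}$$

**Theorem 1.** Assume (A) and let $\Lambda\ge1$.

(a) The system $\Gamma_i(b)=\delta$, $i\in S$, has exactly one solution $b=b_\Lambda\in(0,\infty)^S$. It depends continuously on $\Lambda$.

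(b) The $(a,c)$ band is optimal from every initial state if and only if $c=b$ and each $a(i)$ attains the maximum in (1).

(c) $V_\Lambda(x,i)=V_\Lambda(0,i)+\int_0^xh_b(y,i)\,dy$.

For the constrained problem we also assume
$$\mathbb P_i(\sup\nolimits_tX_t>y)>0\quad\text{and}\quad\mathbb P_i(\inf\nolimits_tX_t<-y)>0\qquad\text{for all }y,i.\tag{N}$$
For a Lévy process, (N) says only that the paths are not monotone.

Let $\underline K$ be the value of $\mathcal R$ for the strategy that pays nothing and injects minimally.

**Theorem 2.** Assume (A) and (N).

(a) If $K<\underline K$, then $P(K)=P^*(K)=-\infty$. Also $P(\underline K)=P^*(\underline K)=0$.

Now let $K>\underline K$. The infimum defining $P^*(K)$ is then attained at some $\Lambda^*$, and the following hold.

(b) If $\mathcal F_0$ carries a uniform random variable, then $P(K)=P^*(K)$. If $\Lambda^*>1$, an optimal strategy tosses one coin at time $0$ to choose between two weak bands with trigger $b_{\Lambda^*}$. If $\Lambda^*=1$, no coin is needed: one weak band is optimal, with the unused budget injected and paid out at its first payment.

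(c) If $\mathcal F_t$ is atomless for every $t>0$, then $P(K)=P^*(K)$. This covers the natural filtration of a Lévy process with a Gaussian part or an infinite Lévy measure.

(d) For a spectrally negative Lévy process, the conclusions of (b) hold in any filtration, with a single band and no coin.

Part (d) recovers the duality theorem of [4] for $\delta>0$ without its smoothness assumption. The next theorem shows that the hypotheses on the filtration in (b) and (c) cannot be dropped.

**Theorem 3.** Let $X_t=-\mu t+C_t$, where $\mu>0$ and $C$ is a compound Poisson process with integrable jumps of arbitrary signs. Use the augmented natural filtration. For all but countably many $x>b_1$, there is a nonempty open interval of budgets $K>\underline K$ on which $P(K)<P^*(K)$.

Theorem 3 includes the classical dual risk model. We do not classify duality in the natural filtration for compound Poisson processes with upward jumps and nonnegative drift.

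**Credit for methods.** We use Scarf's $K$-convexity [13], which Sethi and Cheng [14] extended to Markov-modulated inventories. Approximation by discrete payment dates is used for $\delta=0$ in [10]. Exit-time formulas for the slope of a value function appear in [4, 9]. Mixing two policies to meet one constraint is a classical idea [3].

## 2. Preliminaries

We write $V=V_\Lambda$ when $\Lambda$ is fixed. Put
$$I_t=\sup_{s\le t}(-X_s),\qquad L^x=(I-x)^+,\qquad Y^x=x+X+L^x=X+(x\vee I),$$
$$\tau_c^x=\inf\{t\ge0:Y_t^x\ge c(J_t)\}.$$
We use the following elementary facts.

- The pair $(Y^x,J)$ is strong Markov, and every strategy satisfies $R\ge L^x$.
- If $x\le y$, then $0\le Y^y-Y^x\le y-x$, and $L^x-L^y$ is nondecreasing.
- We have $Y^x=x+X$ before $\rho_x$, and $Y^x_{\rho_x}=0$. So a finite $\rho_x$ equals neither $\eta_x^c$ nor $\tau_c^x$, and $\tau_c^x$ may replace $\eta_x^c$ in the definition of $h_c$.

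By (A), the variable $\sum_ne^{-n\min q}X^*_{n+1}$ is integrable. This gives $\beta_tX_t^*\to0$ and justifies the uses of dominated convergence below. Terms containing $\beta_\infty$ are zero.

Every band is a strategy. Indeed $\gamma=\max_j\mathbb E_j\beta_{\tau_c^{a(j)}}<1$, so its $n$th payment time $\theta_n$ satisfies $\mathbb E_i\beta_{\theta_n}\le\gamma^{n-1}$. Hence $\theta_n\to\infty$ and $\mathcal R<\infty$. The same holds for weak bands.

Write $\langle F\rangle=\mathbb E_i\int_0^\infty F_t\,q(J_t)\beta_t\,dt$. For nondecreasing $F$ with $F_{0-}=0$, this equals $\mathbb E_i\int_{[0,\infty)}\beta\,dF$. Thus $\underline K=\langle L^x\rangle$ and
$$v^\pi_\Lambda=\langle x+X-U-\delta N-(\Lambda-1)R\rangle\le x+\langle X\rangle .$$
Paying $x$ at once and nothing afterwards gives a lower bound. Together,
$$|V(x,i)-x|\le C_\Lambda:=\delta+\Lambda\max_i\langle X^*\rangle.\tag{2}$$

For a stopping time $\sigma$ and a function $f$ that is Lipschitz in $x$, define
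$$\begin{aligned}T_\sigma f(x,i)&=\mathbb E_i\Big[\beta_\sigma f(Y_\sigma^x,J_\sigma)-\Lambda\int_{[0,\sigma]}\beta\,dL^x\Big]\\&=\mathbb E_i\Big[\beta_\sigma\{f(Y_\sigma^x,J_\sigma)-\Lambda L_\sigma^x\}-\int_0^\sigma\Lambda L_t^x\,q(J_t)\beta_t\,dt\Big].\end{aligned}\tag{3}$$
The time $\sigma$ is held fixed when $x$ varies.

On each path, $\int_{[0,\sigma]}\beta\,dL^x=\int_x^\infty\beta_{\rho_u}\mathbf 1_{\{\rho_u\le\sigma\}}\,du$. So by Fubini's theorem $T_\sigma f(\cdot,i)$ is an indefinite integral of
$$u\longmapsto\mathbb E_i\big[\beta_\sigma f'(u+X_\sigma,J_\sigma)\mathbf 1_{\{\sigma<\rho_u\}}+\Lambda\beta_{\rho_u}\mathbf 1_{\{\rho_u\le\sigma\}}\big],\tag{4}$$
where $f'$ is any bounded Borel version of the derivative.

Let $\mathcal K$ be the class of Lipschitz functions on $[0,\infty)$ with slopes in $[0,\Lambda]$ that satisfy
$$\frac{f(z)-f(y)}{z-y}\le\frac{f(y)-f(x)+\delta}{y-x}\qquad(0\le x<y<z).\tag{5}$$
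Condition (5) says exactly that its right side is nonincreasing in $y>x$. It is unchanged by adding a linear function to $f$. The class $\mathcal K$ is closed under averages and pointwise limits.

Define
$$Mf(x)=\max_{0\le y\le x}\{f(y)+x-y\}-\delta,\qquad\hat f=f\vee Mf.$$
For functions of $(x,i)$, these notions apply in each regime separately.

**Lemma 4.** Let $f\in\mathcal K$.

(i) Let $b=\inf\{x:f(x)\le Mf(x)\}\in(0,\infty]$. Then $\hat f(x)=f(x\wedge b)+(x-b)^+$. Moreover $\hat f\ge M\hat f$ and $\hat f\in\mathcal K$.

(ii) $T_\sigma f\in\mathcal K$ for every stopping time $\sigma$.

*Proof.* (i) The case $b=\infty$ is trivial. Otherwise put $g(x)=f(x)-x$, and let $a$ maximize $g$ on $[0,b]$. Then $g(b)=g(a)-\delta$. Applying (5) at $a<b<z$ gives $g(z)\le g(b)$.

Hence $\hat g(x):=\hat f(x)-x$ equals $g(x\wedge b)$. Since $f\ge Mf$ on $[0,b]$, it follows that $\hat f\ge M\hat f$. So the right side of (5) for $\hat g$ is nonnegative.

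If the left side is positive, then $y<b$, and the left side is at most $(g(z\wedge b)-g(y))/(z\wedge b-y)$. Now (5) for $g$ applies. The slope bounds hold because $\Lambda\ge1$.

(ii) For $m\ge0$ and $u\ge-m$, consider
$$F(x)=f(u+(x\vee m),j)-\Lambda(m-x)^+.$$
Its slopes lie in $[0,\Lambda]$. Given $x<y<z$, let $s\le\Lambda$ be its chord slope on $[y,z]$. We must show
$$F(x)-sx\le F(y)-sy+\delta.$$
The function $F(w)-sw$ is nondecreasing on $[0,m]$. This settles the case $y\le m$. If $y>m$, it lets us replace $x$ by $x\vee m$, and then (5) for $f$ applies.

Thus $F\in\mathcal K$. The case $f=0$ gives $-\Lambda(m-\cdot)^+\in\mathcal K$. The second line of (3) is an average of such functions with total weight one. ∎

## 3. Dynamic programming

**Proposition 5.** We have $V\in\mathcal K$ and $V\ge MV$. Put $b(i)=\inf\{x:V(x,i)=MV(x,i)\}$.

(i) For every strategy $\pi$ and stopping time $\theta$,
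$$v^\pi_\Lambda\le\mathbb E_i\Big[\int_{[0,\theta]}\beta\,d(D-\delta N-\Lambda R)+\beta_\theta V(U_\theta,J_\theta)\Big].\tag{6}$$

(ii) $V\ge T_\sigma V$ for every stopping time $\sigma$. Equality holds at $(x,i)$ if $\sigma\le\tau_b^x$.

(iii) The levels $b(i)$ are finite, and bounded when $\Lambda$ is bounded.

*Proof.* **A discrete problem.** Fix $s>0$. Consider the functions $f\in\mathcal K$ for which $f(x,i)-x$ is bounded, with the uniform metric. By Lemma 4, the map $f\mapsto\widehat{T_sf}$ preserves this complete space. It is a contraction with constant $e^{-s\min q}$. Its fixed point $V^s$ satisfies $V^s\ge MV^s$ and $V^s\ge T_sV^s$.

Consider the strategy that injects minimally and, at times $0,s,2s,\dots$, makes the payment (possibly none) that attains the maximum in $V^s=T_sV^s\vee MT_sV^s$. Its injection in each period is at most the oscillation of $X$ in that period, so $\mathcal R<\infty$. Its surplus is at most $Y^x$. Iterating the fixed point equation shows that its value is $V^s$. Hence $V^s\le V$.

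**Proof of (i).** Take any $\pi$ and $\theta$. Form $\pi^s$ by postponing each payment after $\theta$ to the next point of the grid $\theta+ks$, keeping $R$ unchanged. This is a strategy. It has $N^s\le N$ and $D^s\le D$, and $D_t^s\to D_t$ for almost every $t$. Therefore
$$v^\pi_\Lambda\le\liminf_{s\downarrow0}v^{\pi^s}_\Lambda.$$

Consider one grid period starting from state $(y,j)$, and restart the clock. The cumulative injection $R'$ in the period is at least $L^y$. Since $V^s\ge MV^s$, the payoff in the period plus the discounted terminal value of $V^s$ is at most
$$\beta_s\{V^s(y+X_s+R'_s,J_s)-\Lambda R_s'\}-\int_0^s\Lambda R_t'\,q(J_t)\beta_t\,dt.\tag{7}$$
The slopes of $V^s$ are at most $\Lambda$, so replacing $R'$ by $L^y$ does not decrease (7). Its conditional expectation is therefore at most $T_sV^s(y,j)\le V^s(y,j)$.

Summing over periods, and using that $V^s$ is bounded below, gives (6) for $\pi^s$ with $V^s$ in place of $V$. Since $V^s\le V$, part (i) follows.

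For $\theta=0$, the slope bound and $V^s\ge MV^s$ further give $v_\Lambda^{\pi^s}\le V^s(x,i)$. Hence $V^s\to V$ as $s\downarrow0$. The convergence is locally uniform by the Lipschitz bound, and $|V^s|\le x+C_\Lambda$. Thus $V\in\mathcal K$ and $V\ge MV$.

**Proof of (ii).** Along the grid $\{ks\}$, the process
$$\beta_tV^s(Y_t^x,J_t)-\Lambda\int_{[0,t]}\beta\,dL^x$$
is a supermartingale dominated by an integrable variable. Its conditional increment is zero at states where $V^s>MV^s$, because there $V^s=T_sV^s$. Stop it at $s\lceil\sigma/s\rceil$ and let $s\downarrow0$. Right-continuity gives $V\ge T_\sigma V$.

For large $k$ put $c_k=(b-1/k)\wedge k$. On the compact set $\{(y,j):y\le c_k(j)\}$ we have $V>MV$, and hence $V^s>MV^s$ for small $s$. So the same argument gives equality when $\sigma\le\tau_{c_k}^x$.

Quasi-left-continuity gives $\tau_{c_k}^x\uparrow\tau_b^x$. For $\sigma\le\tau_b^x$, it also lets us pass to the limit in the equality for $\sigma\wedge\tau_{c_k}^x$.

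**Proof of (iii).** Let
$$\sigma=1\wedge\inf\{t:J_t\ne i\text{ or }Y_t^0\ge1\}>0.$$
If $0\le x\le b(i)-1$, then $\sigma\le\tau_b^x$. By (ii) and (2),
$$x-C_\Lambda\le T_\sigma V(x,i)\le x\,\mathbb E_i\beta_\sigma+2\mathbb E_iX_1^*+C_\Lambda .$$
Since $\mathbb E_i\beta_\sigma<1$, this bounds $x$. ∎

## 4. Proof of Theorem 1

Throughout this section, $b$ is the vector from Proposition 5.

### Step 1. A band is optimal

Let $a(i)$ be any maximizer of $V(z,i)-z$ on $[0,b(i)]$. Lemma 4(i), applied to $V=\hat V$, gives
$$V(y,i)=V(a(i),i)+y-a(i)-\delta\qquad(y\ge b(i)).\tag{8}$$
In particular $a(i)<b(i)$.

Follow the $(a,b)$ band. Use Proposition 5(ii) between payments and (8) at payments. This shows that $V(x,i)$ equals the expected payoff on $[0,\theta_n]$ plus
$$\mathbb E_i[\beta_{\theta_n}V(a(J_{\theta_n}),J_{\theta_n})].$$
The last term tends to zero, so the band is optimal.

### Step 2. The slope of the value function

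Suppose the $(\alpha,c)$ band is optimal from every state. Put
$$f(y,j)=V(\alpha(j),j)+y-\alpha(j)-\delta.$$
Optimality gives $V(y,j)=f(y,j)$ for $y\ge c(j)$. The inequality $V\ge MV$ gives $V(y,j)\ge f(y,j)$ for $y\ge\alpha(j)$.

Fix $0<x<c(i)$ and set $\tau=\tau_c^x$. For $y$ near $x$ we have $Y_\tau^y\ge\alpha(J_\tau)$. Hence
$$V(y,i)\ge T_\tau V(y,i)\ge T_\tau f(y,i),$$
with equality at $y=x$ because the band is optimal.

For all but countably many $x$, the monotone function $u\mapsto\mathbb E_i\beta_{\rho_u}$ is continuous at $x$. For such $x$, we have $\rho_u\to\rho_x$ almost surely as $u\to x$. Also $\rho_x\ne\tau$ unless both are infinite. So the function (4) for $T_\tau f$ is continuous at $x$, where it equals $h_c(x,i)$.

Thus $T_\tau f$ touches $V$ from below at $x$ and has derivative $h_c(x,i)$ there. Since $V$ is Lipschitz, $V'=h_c$ almost everywhere. (Both equal one above the trigger.) Consequently
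$$\int_z^{c(i)}(1-h_c(y,i))\,dy=\{V(z,i)-z\}-\{V(c(i),i)-c(i)\}\le\delta,$$
with equality at $z=\alpha(i)$.

So $\Gamma_i(c)=\delta$, and $\alpha(i)$ attains the maximum in (1). In particular, $b$ solves the system, and its maximizers in (1) are exactly the targets of Step 1. This proves (c). Part (b) will follow from uniqueness.

### Step 3. Uniqueness

Let $c$ be any solution of the system, with maximizers $\alpha(i)$ in (1). Define
$$H(x,i)=\int_0^xh_c(y,i)\,dy,\qquad e_\sigma=T_\sigma H-H.$$
We have $0\le h_c\le\Lambda$, and $h_c(y,i)=1$ for $y\ge c(i)$. The system therefore says
$$H(x,i)-H(y,i)+y-x\le\delta\qquad(x\ge0,\ y\ge c(i)),\tag{9}$$
with equality at $x=\alpha(i)$.

Suppose $\sigma\le\tau_c^y$ and $u\le y$. Then $\sigma\le\eta_u^c$, so by the strong Markov property the function (4) for $f=H$ equals $h_c(u,i)$. Thus
$$\sigma\le\tau_c^y\quad\Longrightarrow\quad e_\sigma(\cdot,i)\text{ is constant on }[0,y].\tag{10}$$

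**Claim 1: $H\in\mathcal K$ and $H\ge MH$.**

Let $0\le x<y<c(i)$ and $\sigma=\tau_c^y\wedge\rho_y>0$. By (10), and because $L^x-L^y$ is nondecreasing,
$$H(x,i)-H(y,i)\le\mathbb E_i\big[\beta_\sigma\{H(Y_\sigma^x,J_\sigma)-H(Y_\sigma^y,J_\sigma)-\Lambda(L_\sigma^x-L_\sigma^y)\}\big].$$
Note that $(Y^y-Y^x)+(L^x-L^y)=y-x$. If $\sigma=\rho_y<\infty$, both reflected processes are at zero, and the expression in braces is $-\Lambda(y-x)$. If $\sigma=\tau_c^y<\infty$, it is at most $\delta-(y-x)$ by (9). Therefore
$$H(x,i)-H(y,i)+(y-x)h_c(y,i)\le\delta\,\mathbb E_i\beta_\sigma<\delta.\tag{11}$$
For $y\ge c(i)$, the left side is at most $\delta$ by (9).

It follows that the function
$$y\longmapsto\frac{H(y,i)-H(x,i)+\delta}{y-x}$$
has nonpositive derivative almost everywhere on $(x,\infty)$. This proves (5). The function tends to $1$ at infinity, so it is always at least $1$. This gives $H\ge MH$.

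**Claim 2: $F=V-H$ is constant in each regime.**

Each $F(\cdot,j)$ is continuous and eventually constant. Choose $i,x,y$ attaining
$$m=\max_{i,x,y}\{F(x,i)-F(y,i)\}.$$
If $x\ge b(i)$, then (8) and $H\ge MH$ give $F(x,i)\le F(a(i),i)$. So we may assume $x<b(i)$. Likewise, equality in (9) and $V\ge MV$ let us replace any $y\ge c(i)$ by $\alpha(i)$. So we may assume $y<c(i)$.

For $\sigma\le\tau_b^x$ we have $V(x,i)=T_\sigma V(x,i)$ and $V(y,i)\ge T_\sigma V(y,i)$. Subtracting the corresponding expressions for $H$ gives
$$m\le\mathbb E_i\big[\beta_\sigma\{F(Y_\sigma^x,J_\sigma)-F(Y_\sigma^y,J_\sigma)\}\big]+e_\sigma(x,i)-e_\sigma(y,i).$$
Hence
$$m\,(1-\mathbb E_i\beta_\sigma)\le e_\sigma(x,i)-e_\sigma(y,i).\tag{12}$$
If $x<c(i)$, take $\sigma=\tau_b^x\wedge\tau_c^{x\vee y}>0$. Then (10) and (12) give $m=0$.

It remains to treat $c(i)\le x<b(i)$. Choose $\varepsilon>0$ so small that $x+\varepsilon<b(i)$ and $w:=c(i)-\varepsilon>y\vee\alpha(i)$. Let
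$$\sigma=\inf\{t:J_t\ne i\text{ or }Y_t^w\ge c(i)\}>0.$$
Then $\sigma\le\tau_c^w\wedge\tau_b^x$. Write $e=e_\sigma(\cdot,i)$. By (10), $e(y)=e(\alpha(i))=e(w)$.

The ratio $(f(z)-f(\alpha(i))+\delta)/(z-\alpha(i))$ is nonincreasing in $z$ for $f=T_\sigma H(\cdot,i)$, by Claim 1 and Lemma 4(ii). For $f=H(\cdot,i)$ it equals $1$ when $z\ge c(i)$. Comparing $z=x$ with $z=c(i)$ and subtracting gives
$$e(x)-e(y)\le\frac{x-\alpha(i)}{c(i)-\alpha(i)}\,\{e(c(i))-e(w)\}.\tag{13}$$

We estimate the last difference using (4). Let $G=\{\sigma<\rho_w,\ J_\sigma=i\}$ and $u\in[w,c(i)]$.

On $G$ we have $u+X_\sigma\ge c(i)$ and $\eta_u^c\le\sigma<\rho_u$. So the random variable in (4) equals $\beta_\sigma$ on $G$, and $h_c(u,i)\ge\mathbb E_i[\beta_\sigma;G]$. Off $G$, that variable is at most $\Lambda\beta_{\sigma\wedge\rho_w}$. Also, $\sigma=\rho_w<\infty$ forces $J_\sigma\ne i$. Thus
$$e(c(i))-e(w)\le\varepsilon\Lambda\big(\mathbb E_i[\beta_{\rho_w};\rho_w<\sigma]+\mathbb E_i[\beta_\sigma;J_\sigma\ne i]\big).\tag{14}$$

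Both expectations are bounded by a constant times $1-\mathbb E_i\beta_\sigma$. For the first, let $\sigma_0>0$ be defined like $\sigma$ with $0$ in place of $w$. The strong Markov property at $\rho_w$ gives
$$1-\mathbb E_i\beta_\sigma\ge\mathbb E_i[\beta_{\rho_w}-\beta_\sigma;\rho_w<\sigma]=(1-\mathbb E_i\beta_{\sigma_0})\,\mathbb E_i[\beta_{\rho_w};\rho_w<\sigma].$$
For the second, let $\lambda_i$ be the rate at which $J$ leaves $i$. The compensation formula gives
$$\mathbb E_i[\beta_\sigma;J_\sigma\ne i]=\lambda_i\,\mathbb E_i\int_0^\sigma\beta_t\,dt=\frac{\lambda_i}{q(i)}(1-\mathbb E_i\beta_\sigma).$$
Now (12)–(14) give $m\le C\varepsilon$, with $C$ independent of $\varepsilon$. Hence $m=0$, which proves Claim 2.

By Claim 2 and equality in (9), $V=MV$ at $(c(i),i)$. So $b(i)\le c(i)$.

Suppose $b(i)<c(i)$. For almost every $y\in(b(i),c(i))$ we have $h_c(y,i)=V'(y,i)=1$. By (8), the left side of (11) with $x=a(i)$ then equals $\delta$. This contradicts (11), so $c=b$.

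### Step 4. Continuity

Let $c_n\to c$ and $\varepsilon_n=\max_j|c_n(j)-c(j)|$. For $y>0$ and large $n$,
$$\eta^c_{y+\varepsilon_n}\le\eta_y^{c_n}\le\eta^c_{y-\varepsilon_n}.$$
As in Step 2, for all but countably many $y$ this gives $\eta_y^{c_n}\to\eta_y^c$ almost surely, and hence $h_{c_n}(y,i)\to h_c(y,i)$. So the integral in (1) is jointly continuous in $(\Lambda,z,c)$.

We have $b_\Lambda(i)\ge\delta$ because $h_b\ge0$, and $b_\Lambda$ is locally bounded by Proposition 5(iii). If $\Lambda_n\to\Lambda$, every limit point of $b_{\Lambda_n}$ solves the system for $\Lambda$. By uniqueness it equals $b_\Lambda$. ∎

## 5. Proof of Theorem 2

Fix $(x,i)$. The function $\Lambda\mapsto V_\Lambda(x,i)$ is finite, convex, nonincreasing and lower semicontinuous. It is therefore continuous on $[1,\infty)$.

**Lemma 6.** Let $\Lambda_n\to\Lambda$, and let $\pi_n$ be an $(a_n,b_{\Lambda_n})$ band as in Theorem 1(b). Along a subsequence, $(\mathcal D(\pi_n),\mathcal R(\pi_n))\to(\mathcal D(\pi),\mathcal R(\pi))$ for some weak $(a,b_\Lambda)$ band $\pi$. This $\pi$ is optimal for $\Lambda$, depends only on the path of $(X,J)$, and has targets that attain the maximum in (1).

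*Proof.* Write $b_n=b_{\Lambda_n}$, and pass to a subsequence with $a_n\to a$. By Step 4, $b_n\to b_\Lambda$ and $a$ attains the maxima in (1). In particular $a(j)<b_\Lambda(j)$ for all $j$.

A cycle of $\pi_n$ starts from a level $y_n$, which is either $x$ or some $a_n(j)$. Its length $\tau_n$ is the minimum, over $k\in S$, of the times
$$\inf\{t:J_t=k,\ X_t\ge b_n(k)-y_n\},\qquad\inf\{t:J_t=k,\ X_t+I_t\ge b_n(k)\}.$$
Pass to a further subsequence along which each of these finitely many levels is monotone. Each of these times then converges monotonically, so $\tau_n$ converges to a stopping time $\tau$.

Use right-continuity for the decreasing times and quasi-left-continuity for the increasing ones. This gives $(X,I,J)_{\tau_n}\to(X,I,J)_\tau$ almost surely on $\{\tau<\infty\}$. With $y=\lim y_n$, it follows that
$$Y_t^y\le b_\Lambda(J_t)\quad(t<\tau),\qquad Y_\tau^y\ge b_\Lambda(J_\tau)\quad\text{on }\{\tau<\infty\}.$$
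Concatenating these limiting cycles defines a weak band $\pi$.

For each type of cycle, the expected discounted payment, the expected discounted injection and the numbers $\mathbb E[\beta_{\tau_n};J_{\tau_n}=k]$ converge by dominated convergence. The values of $\mathcal D$ and $\mathcal R$ from the targets solve finite renewal systems $u=r_n+Q_nu$. The limiting matrix has row sums less than one, because $a<b_\Lambda$. So these values converge, and hence so do the values from $(x,i)$.

Finally, $v_\Lambda^\pi=\lim V_{\Lambda_n}(x,i)=V_\Lambda(x,i)$. ∎

**Proof of (a).** Every strategy has $\mathcal R\ge\underline K$, so $V_\Lambda\le V_1-(\Lambda-1)\underline K$. This settles the case $K<\underline K$.

Paying nothing shows that $P(\underline K)\ge0$ and $V_\Lambda\ge-\Lambda\underline K$. Let $(D^\Lambda,R^\Lambda)$ be optimal for $\Lambda$. Then
$$-\Lambda\underline K\le V_\Lambda\le V_1-(\Lambda-1)\langle R^\Lambda\rangle,$$
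so $\langle R^\Lambda-L^x\rangle\to0$ as $\Lambda\to\infty$.

Fix $t$, and let $\rho'=\inf\{u\ge t:Y_t^x+X_u-X_t<0\}$. For $u\ge\rho'$ we have $L_u^x=\sup_{t\le r\le u}(-x-X_r)$, and therefore $R_u^\Lambda\ge D_t^\Lambda+L_u^x$. Hence
$$\langle R^\Lambda-L^x\rangle\ge\mathbb E_i\big[D_t^\Lambda\,\mathbb E_i(\beta_{\rho'}\mid\mathcal F_t)\big].$$
The conditional expectation is positive by (N) and does not depend on $\Lambda$. So $D_t^\Lambda\to0$ in probability.

Since $D^\Lambda\le(D^\Lambda\wedge Y^x)+R^\Lambda-L^x$, dominated convergence gives $\langle D^\Lambda\rangle\to0$. Thus
$$P^*(\underline K)\le V_\Lambda+\Lambda\underline K\le\langle D^\Lambda\rangle\to0.$$

**Two optimal weak bands.** Now let $K>\underline K$. Since $V_\Lambda+\Lambda K\ge\Lambda(K-\underline K)$, a minimizer $\Lambda^*$ exists. If $\pi$ is optimal for $\Lambda$, then
$$(\Lambda-\Lambda^*)\mathcal R(\pi)\le V_{\Lambda^*}-V_\Lambda\le(\Lambda-\Lambda^*)K.$$
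Apply Lemma 6 with $\Lambda_n\downarrow\Lambda^*$. This gives a weak band $\pi^+$, optimal for $\Lambda^*$, with $\mathcal R(\pi^+)\le K$.

Suppose $\Lambda^*=1$. By (N), $\pi^+$ makes a payment with positive probability. At its first payment, inject and pay out an extra constant amount chosen to make $\mathcal R=K$. This leaves $\mathcal D-\mathcal R$ unchanged. So $\mathcal D=V_1+K=P^*(K)$, in any filtration.

Suppose $\Lambda^*>1$. Taking $\Lambda_n\uparrow\Lambda^*$ gives a second optimal weak band $\pi^-$, with $\mathcal R(\pi^-)\ge K$. Choose $p\in[0,1]$ with $p\mathcal R(\pi^+)+(1-p)\mathcal R(\pi^-)=K$. Then
$$p\mathcal D(\pi^+)+(1-p)\mathcal D(\pi^-)=V_{\Lambda^*}+\Lambda^*K=P^*(K).\tag{15}$$
In (b) and (c), only this second case remains.

**Proof of (b).** An $\mathcal F_0$-measurable coin is independent of $(X,J)$. So (15) gives the result.

**Proof of (c).** Modify $\pi^\pm$ by replacing $(D,R)$ with $(0,L^x)$ on $[0,\varepsilon)$ and leaving it unchanged on $[\varepsilon,\infty)$. The results are strategies. This increases neither $R$ nor $N$, and it lowers $\mathcal D$ by at most $\langle D\mathbf 1_{[0,\varepsilon)}\rangle$, which tends to zero with $\varepsilon$.

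Lyapunov's convexity theorem states that a finite-dimensional atomless vector measure has convex range. Hence, for any integrable $Z_1,\dots,Z_4$, there is $A\in\mathcal F_\varepsilon$ with $\mathbb E_i[Z_k;A]=p\,\mathbb E_iZ_k$ for all $k$. Apply this to the discounted net dividends and the discounted injections of the two modified strategies.

Follow the first strategy on $A$ and the second off $A$. The result is adapted, because the two agree before time $\varepsilon$. It has $\mathcal R\le K$, and by (15) it has $\mathcal D\ge P^*(K)-o(1)$ as $\varepsilon\downarrow0$.

For the last assertion, a Lévy process with a Gaussian part or an infinite Lévy measure has an atomless law at each $t>0$ [12, Theorem 27.4].

**Proof of (d).** Here $X$ enters $(0,\infty)$ immediately, so every weak band is almost surely a band. It suffices to show that the maximizer in (1) is unique for $c=b_\Lambda$, since then $\pi^+=\pi^-$.

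Let $W$ be the $q$-scale function and $Z(y)=1+q\int_0^yW$. We use three standard facts ([5, Chapter 8] and [11, Proposition 2]).

- The discounted probabilities of leaving $[0,b]$ from $y$ upwards and downwards are $W(y)/W(b)$ and $Z(y)-Z(b)W(y)/W(b)$.
- On $(0,\infty)$, $W$ is locally absolutely continuous, with $W'>0$ almost everywhere.
- For almost every $y$, we have $Z(y)-qW(y)^2/W'(y)=\nu(y):=\mathbb E e^{-q\hat\tau_y}$. Here $\hat\tau_y$ is the first time $\sup_{s\le t}X_s-X_t$ exceeds $y$.

As in [4], put $\zeta=(1-\Lambda Z)/(qW)$. Then, for $0<y<b$ and almost everywhere respectively,
$$1-h_b(y)=qW(y)\{\zeta(y)-\zeta(b)\},\qquad\zeta'=\frac{W'}{qW^2}(\Lambda\nu-1).$$
The function $\nu$ is nonincreasing. So $\zeta$ is strictly increasing, then constant, then strictly decreasing, where some pieces may be empty.

Since the maximum in (1) is $\delta>0$, we have $\zeta(y)>\zeta(b)$ for some $y<b$. Hence there is $a\in[0,b)$ such that $1-h_b<0$ on $(0,a)$ and $1-h_b>0$ on $(a,b)$. This $a$ is the unique maximizer. ∎

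## 6. Proof of Theorem 3

The idea is that at $x=b_\Lambda$ both paying and waiting are optimal, but the filtration offers no way to randomize between them.

Let $\xi$ be the first jump time of $X$, with rate $\lambda$, and let $\chi$ be the size of that jump.

**Choice of $x$ and $\Lambda$.** Considering paths with no jump before ruin gives $h_b(y)\ge\Lambda e^{-(q+\lambda)y/\mu}$ for $y<b$. Since the maximum in (1) is positive, $b_\Lambda>\mu\log\Lambda/(q+\lambda)$. By continuity, every $x>b_1$ equals $b_\Lambda$ for some $\Lambda>1$.

Let $m$ be a finite measure on $[0,\infty)$ equivalent to the sum of Lebesgue measure, a unit mass at $0$, and the law of $\chi^+$. For every $x$, the law of $Y_\xi^x=((x-\mu\xi)^++\chi)^+$ is absolutely continuous with respect to $m$.

The function $\ell\mapsto\int(V_\ell(y)-y)\,m(dy)$ is finite and convex, so it is differentiable outside a countable set. Its one-sided derivatives are the integrals of those of the integrand. So at any point $\Lambda$ of differentiability,
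$$\ell\mapsto V_\ell(y)\text{ is differentiable at }\Lambda\text{ for }m\text{-almost every }y.\tag{16}$$
After discarding countably many $x$, we may assume that $x=b_\Lambda$, that $\Lambda>1$, and that (16) holds.

**An upper bound for every strategy.** For each $s$, the event $\{\xi>s\}$ is an atom of $\mathcal F_s$. Hence, for every strategy, there is a constant $t\in[0,\infty]$ with the following property: its first payment occurs at time $t$ on $\{\xi>t\}$, and not before $\xi$ on $\{\xi\le t\}$.

Apply (6) with injection cost $\ell\ge1$ and $\theta=t\wedge\xi$. The net payment at $\theta$ plus $V_\ell(U_\theta)$ is at most $V_\ell(x+X_\theta+R_\theta)$. If a payment is made, it is at most $MV_\ell(x+X_\theta+R_\theta)$. Both functions have slopes at most $\ell$, so we may replace $R$ by $L^x$ as in (7). This gives
$$v_\ell^\pi\le F(t,\ell):=T_{t\wedge\xi}V_\ell(x)-e^{-(q+\lambda)t}(V_\ell-MV_\ell)\big((x-\mu t)^+\big),\tag{17}$$
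where $T$ is taken with cost $\ell$.

The function $F$ is continuous in $t\in[0,\infty]$. Take a maximizing sequence for $P(K)$ whose constants $t$ converge. For each $K\ge\underline K$, we obtain a $t\in[0,\infty]$ with
$$P(K)\le F(t,\ell)+\ell K\qquad\text{for all }\ell\ge1.\tag{18}$$

**Two optimal strategies.** Let $\pi^0$ be an optimal $(a,x)$ band for $\Lambda$. It pays at time zero. Let $\pi^\infty$ pay nothing and inject minimally before $\xi$, and follow the same band from $\xi$ onwards.

For $y<x$ we have $\xi\le\tau_b^y$, so $T_\xi V_\Lambda(y)=V_\Lambda(y)$. Letting $y\uparrow x$ shows that $\pi^\infty$ is also optimal. Thus, for $t\in\{0,\infty\}$, we have $v_\ell^{\pi^t}\le F(t,\ell)$, and both sides equal $V_\Lambda(x)$ at $\ell=\Lambda$.

By (16), $F(\infty,\cdot)$ is differentiable at $\Lambda$. Next choose $y>x$ at which the differentiability in (16) holds. Then
$$v_\ell^{\pi^0}\le F(0,\ell)=MV_\ell(x)\le V_\ell(y)-y+x,$$
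with equality throughout at $\ell=\Lambda$. So $F(0,\cdot)$ is differentiable there too. Consequently
$$\partial_\ell F(t,\Lambda)=-\mathcal R(\pi^t)\qquad(t\in\{0,\infty\}).\tag{19}$$

**They use different amounts of capital.** Put
$$\sigma=\inf\{t>0:Y_t^x\ge x\},\qquad\gamma=\mathbb E\beta_\sigma<1,\qquad r=\mathbb E\int_{[0,\sigma]}\beta\,dL^x .$$
Then $\mathcal R(\pi^\infty)=r+\gamma\mathcal R(\pi^0)$.

Let $\tilde\pi$ inject minimally and pay only the overshoots above $x$. Then $\mathcal R(\tilde\pi)=r/(1-\gamma)$. By induction over the jumps of $X$, the surplus under $\pi^0$ never exceeds the surplus under $\tilde\pi$. So $\pi^0$ injects at least as much as $\tilde\pi$ in every time interval.

On $\{\xi>x/\mu\}$, the strategy $\pi^0$ injects $x-a>0$ by time $x/\mu$, while $\tilde\pi$ injects nothing. Hence $\mathcal R(\pi^0)>r/(1-\gamma)$, which gives
$$\underline K\le\mathcal R(\pi^\infty)<\mathcal R(\pi^0).$$

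**The gap.** Let $\mathcal R(\pi^\infty)<K<\mathcal R(\pi^0)$. For $t\in\{0,\infty\}$ we have
$$V_\ell(x)\ge V_\Lambda(x)-(\ell-\Lambda)\mathcal R(\pi^t).$$
Using $\pi^\infty$ for $\ell>\Lambda$ and $\pi^0$ for $\ell<\Lambda$ shows that $P^*(K)=V_\Lambda(x)+\Lambda K$.

Now take $t$ as in (18).

- If $0<t<\infty$, then $(x-\mu t)^+<b_\Lambda$. By (17) and Proposition 5(ii), $F(t,\Lambda)<V_\Lambda(x)$.
- If $t\in\{0,\infty\}$, then $F(t,\ell)+\ell K$ equals $P^*(K)$ at $\ell=\Lambda$. By (19), its derivative there is $K-\mathcal R(\pi^t)\ne0$. So it is smaller than $P^*(K)$ at some nearby $\ell>1$.

In both cases (18) gives $P(K)<P^*(K)$. ∎
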